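\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\newcounter{pf}
\newtheorem{lemma}{Lemma}[pf]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{The Vojta conjecture implies Galois rigidity across all quadratic families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume the Vojta conjecture, and let $\phi$ be a postcritically infinite quadratic polynomial over a number field $K$. We show that there is an integer $m$, depending only on $[K:\Q]$, such that if $\phi^m$ is irreducible, then the arboreal Galois image of $\phi$ contains the $m$-th derived subgroup of the automorphism group of the tree, and its index is at most a power of the logarithm of the logarithmic height of $\phi$. We also obtain a uniform open image theorem for the specializations of bounded degree in a one-parameter family, with no stability hypothesis.
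\end{abstract}
\maketitle

For an open subgroup of $\GL_2(\Z_\ell)$, such as the Galois image attached to a non-CM elliptic curve, bounding the index is the same as bounding the level. This fails in the automorphism group $\Aut(T_\infty)$ of the infinite binary rooted tree, which has subgroups of index two at every level, and arboreal Galois groups of quadratic polynomials can indeed lose maximality very late \cite{Jones}. Nevertheless, Hindes \cite[Theorem 1]{Hindes} deduced from the Vojta (or Hall-Lang) conjecture that the level and the index are bounded among the stable integer specializations of a non-isotrivial family $(x-\gamma(t))^2+w(t)$ over $\Z[t]$, with finitely many exceptions. His bounds depend on the family. Here we prove a rigidity statement that holds for all quadratic polynomials at once, in which the derived series of $\Aut(T_\infty)$ takes the place of the filtration by levels.

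\emph{Notation}: Let $K$ be a number field, let $h$ be the absolute logarithmic height, and let $\phi(x)=u(x-\gamma)^2+w\in K[x]$ with $u\ne0$. When the iterates $\phi^n$ are separable, we write $G_n(\phi)\le\Aut(T_n)$ for the Galois group of $\phi^n$ over $K$, and $G_\infty(\phi)\le\Aut(T_\infty)$ for the inverse limit. The change of variable $x\mapsto u(x-\gamma)$ carries $\phi$ and the base point $0$ to
\[
f(x)=x^2+c\quad\text{and}\quad\beta,\qquad\text{where } c=u(w-\gamma),\quad \beta=-u\gamma .
\]
We measure the size of the base point relative to the map by
\[
\nu=1+\frac{h(\beta)}{1+h(c)} .
\]
Put $c_n=f^n(0)$. The points $c_n$ with $n\ge1$ are \emph{postcritical}, and $\phi$ is \emph{postcritically finite} (PCF) if there are finitely many of them. We call $\phi$ \emph{stable} if all its iterates are irreducible over $K$, and \emph{eventually stable} if they have a bounded number of irreducible factors. Derived subgroups are always closed.

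\begin{theorem}\label{main}
Assume the Vojta conjecture. For every $D\ge1$ there is an integer $m=m(D)$ with the following property. Let $[K:\Q]\le D$, let $\phi\in K[x]$ be quadratic and not PCF, and suppose that $\phi^m$ is irreducible over $K$. Then:
\begin{enumerate}
\item[\textup{(1)}] $\phi$ is stable, and $G_\infty(\phi)$ contains the $m$-th derived subgroup of $\Aut(T_\infty)$;
\item[\textup{(2)}] $[\Aut(T_\infty):G_\infty(\phi)]\le(2+\log\nu)^m$;
\item[\textup{(3)}] $G_\infty(\phi)$ is the full preimage of $G_n(\phi)$ whenever $n\ge\log_2\nu+\log_2(2+\log\nu)+C_K$, where $C_K$ depends only on $K$.
\end{enumerate}
For $K=\Q$ and $c,\beta\in\Z$, the Hall-Lang conjecture may be assumed instead.
\end{theorem}

In a non-isotrivial one-parameter family $\nu$ is bounded, so Theorem \ref{main} contains the theorem of Hindes, under the same hypotheses. The closest later work is that of Looper \cite[Theorem 1.4]{Looper}, which treats unicritical polynomials. In degree two she bounds the index for stable non-PCF polynomials with bounded $\nu$, over $\Q$ or an imaginary quadratic field, assuming two consequences of the Vojta conjecture. Both arguments locate the last level at which the Galois group fails to grow maximally. That level can be as large as $\log_2\nu$, so this method gives index bounds that are at least exponential in $\nu$. The main point of Theorem \ref{main} is to control the levels below it. Part (1) also gives a conditional answer, for non-PCF quadratics, to a question on newly reducible iterates \cite[Question 1.10]{IJOSS}. For unconditional rigidity results on $x^2+a$ with $a$ in certain congruence classes, see Stoll \cite{Stoll92,Stoll26}.

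\begin{remark}
The leading term in (3) is optimal. Take $c=1$ and $\beta=c_{n-1}^2$ with $n\ge3$ odd. Every $f^{2j}-\beta$ is Eisenstein at $2$, so this example is stable. As $c_n-\beta=1$, formula \eqref{disc} below shows that $G_n$ consists of even permutations, so it is not the full preimage of $G_{n-1}$. Here $\nu\le 2^n$, and $\nu\to\infty$ with $n$.
\end{remark}

For a single non-PCF quadratic with separable iterates, the $abc$ conjecture implies that finite index is equivalent to eventual stability \cite{JKLMTW}. Our second theorem gives a uniform version of this, and shows that eventual stability holds with at most finitely many exceptions. The case $\rho=1$ covers all irreducible non-PCF quadratics.

\begin{theorem}\label{unstable}
Assume the Vojta conjecture and fix $D,\rho\ge1$. Consider the non-PCF quadratics $\phi\in K[x]$ with separable iterates such that $[K:\Q]\le D$ and $\phi^\rho$ has no root in $K$.
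\begin{enumerate}
\item[\textup{(1)}] Those which are not eventually stable give only finitely many pairs $(c,\beta)$.
\item[\textup{(2)}] There is an $m=m(D,\rho)$ such that, for all the others, $G_\infty(\phi)$ contains the $m$-th derived subgroup of $\Aut(T_\infty)$ and has index at most $(2+\log\nu)^m$.
\end{enumerate}
\end{theorem}

A root of $\phi^\rho$ in $K$ is a vertex of level $\rho$ fixed by $G_\infty(\phi)$, so $m$ must depend on $\rho$. By a theorem of Jones and Levy \cite{JL} (see \cite[Lemma 6.2]{BDGHT}), eventual stability holds whenever $\beta$ is not periodic and $c$ is integral at some prime above $2$. Hence there are no exceptions in (1) among such polynomials. In one-parameter families we obtain an analogue of the uniform open image theorem of Cadoret and Tamagawa \cite{CT}, with no irreducibility assumption on the specializations.

\begin{corollary}\label{families}
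Assume the Vojta conjecture. Let $\mathcal C$ be a geometrically irreducible curve over a number field $K_0$, and let $\phi\in K_0(\mathcal C)[x]$ be a non-isotrivial quadratic for which the base point is neither periodic nor postcritical. For every $D$ there is an $n_\phi$ such that, for all but finitely many $t\in\mathcal C(\overline\Q)$ with $[K_0(t):\Q]\le D$, the group $G_\infty(\phi_t)$ over $K_0(t)$ is the full preimage of $G_{n_\phi}(\phi_t)$. In particular, these groups have bounded index in $\Aut(T_\infty)$.
\end{corollary}

We now state the two conjectures. For a number field $L$, put $d(L)=\log|\disc L|/[L:\Q]$. We use the Vojta conjecture for points of bounded degree \cite[Conjecture 2.1]{Vojta98}, with empty boundary divisor.

\begin{conjecture}[Vojta]\label{vojta}
Let $X$ be a smooth projective variety over a number field $K_0$, with canonical divisor $K_X$. Let $A$ be a big divisor, let $\epsilon>0$ and let $D\ge1$. There is a proper closed subset $Z\subset X$ such that
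\[
h_{K_X}(P)\le d(K_0(P))+\epsilon\, h_A(P)+O(1)
\]
for all algebraic points $P\notin Z$ of degree at most $D$.
\end{conjecture}

For a polynomial $F$, let $h(F)$ be the largest height of a coefficient. The next statement is the cubic case of \cite[Conjecture 1]{Hindes}.

\begin{conjecture}[Hall-Lang]\label{hall}
There is a constant $C$ such that $h(x)\le C(h(F)+1)$ whenever $F$ is a separable cubic with integer coefficients and $x,y\in\Z$ satisfy $y^2=F(x)$.
\end{conjecture}

\stepcounter{pf}
\begin{proof}[Proof \,(Theorem \ref{main})]
The central step is Lemma \ref{full}, which says that the representation becomes surjective when $\beta$ is replaced by a preimage $\alpha$ of bounded depth. If it did not, a product of numbers $c_j-\alpha$ would be a square in $K(\alpha)$, up to sign. We exclude long products by interpolation. Short products supply so many square roots that the discriminant of $K(\alpha)$ is too small.

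Put $H=1+h(c)$ and $B=H+h(\beta)$, so that $\nu=B/H$. We call $(K,c,\beta)$ \emph{$D$-admissible} if $f$ is not PCF, $\beta$ is neither periodic nor postcritical, $[K:\Q]\le D$ and $d(K)\le DB$. Unless stated otherwise, implied constants depend only on $D$.

Write $V_n=f^{-n}(\beta)$ for level $n$ of the tree, $W=\Aut(T_\infty)$, and $G\le W$ for the Galois image. For a vertex $\alpha$, let $T_\alpha$ be the subtree rooted at $\alpha$. We call $\alpha$ \emph{full} if its stabilizer in $G$ induces all of $\Aut(T_\alpha)$. Descendants of a full vertex are full. The chain rule gives
\begin{equation}\label{disc}
\disc(f^n-\beta)=\pm\,2^{n2^n}\prod_{j=1}^n(c_j-\beta)^{2^{n-j}},
\end{equation}
with the plus sign for $n\ge2$. The abelianization of the pro-$2$ group $W$ is given by the signs on the levels. This yields the criterion of Odoni and Stoll (cf.\ \cite{Stoll92}): if $\alpha$ is not full, then
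\begin{equation}\label{relation}
\pm\prod_{j\in S}(c_j-\alpha)\ \text{ is a square in }K(\alpha)
\end{equation}
for some sign and some finite nonempty set $S$ of positive integers.

For $z\in\overline\Q$ and $n\ge1$ we have
\begin{gather}
|h(f^n(z))-2^nh(z)|\le(2^n-1)H,\label{h1}\\
h(f^n(z))\ge2^{n-1}\big(h(c)-2h(z)-\log4\big).\label{h2}
\end{gather}
The first follows by induction from the case $n=1$. The second is a sum of local estimates. At a finite place with $|c|>\max(1,|z|^2)$ we have $|f^n(z)|=|c|^{2^{n-1}}$, and at an infinite place with $|c|\ge4\max(1,|z|^2)$ induction gives $|f^n(z)|\ge2(3|c|/8)^{2^{n-1}}$. If $f$ is not PCF and $c$ has degree at most $D$, it follows that
\begin{equation}\label{h3}
2^nH\ll h(c_n)+H\le 2^nH .
\end{equation}
Indeed, \eqref{h2} gives the lower bound when $h(c)\ge3$, and for the finitely many other $c$ the point $0$ has positive canonical height.

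The \emph{weight} of a set $\Sigma$ of primes of a number field $L$ is $\|\Sigma\|=[L:\Q]^{-1}\sum_{\p\in\Sigma}\log N\p$. The zeros of an element $z\in L^*$ have weight at most $h(z)$, and so do its poles. Recall that $d(L)-d(K)=[L:\Q]^{-1}\log N\mathfrak d_{L/K}\ge0$ for an extension $L/K$, and that $d(LL')\le d(L)+d(L')$. We need a form of Silverman's inequality \cite{Silverman}.

\begin{lemma}\label{silverman}
If $L/K$ has degree $n$ and is spanned over $K$ by $e_1,\dots,e_N$, then
\[
d(L)-d(K)\le2h(e_1:\dots:e_N)+\log n .
\]
\end{lemma}
\begin{proof}
We may assume that the $e_j$ form a basis. Let $\Delta=\det(\sigma_ie_j)^2\in K^*$, where $\sigma_i$ runs over the $K$-embeddings of $L$. At a finite place of $K$, dividing the $e_j$ by a semilocal generator of the fractional ideal they generate shows that $|\Delta|\le|\mathfrak d_{L/K}|\prod_i\max_j|\sigma_ie_j|^2$. At an infinite place, Hadamard's inequality gives the same bound with $n^n$ in place of $|\mathfrak d_{L/K}|$. Now apply the product formula.
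\end{proof}

Applied to monomials in $c$ and $z$, the lemma gives
\begin{equation}\label{dgen}
d(\Q(c,z))\le2\,[\Q(c,z):\Q]\,(H+h(z)).
\end{equation}
For $\alpha\in V_k$, inequality \eqref{h1} gives
\begin{equation}\label{descend}
h(\alpha)\le2^{-k}B+H\qquad\text{and}\qquad 2^{-k}B\le H+h(\alpha)\le2B .
\end{equation}
Hence, by the lemma applied to powers of $\alpha$, if $(K,c,\beta)$ is $D$-admissible then $(K(\alpha),c,\alpha)$ is $2^{k+2}D$-admissible.

The next lemma is a version of Ih's height uniformity theorem \cite{Ih}. We include the proof because we need the leading coefficient.

\begin{lemma}\label{uniform}
Assume Conjecture \ref{vojta}, and let $\ell\ge6$ be even. Let $[L:\Q]\le D$, let $F$ be a monic separable polynomial of degree $\ell$ over $L$, and let $x\in L$ with $F(x)\neq0$. If $\Sigma$ is the set of primes of $L$ at which $F(x)$ has odd valuation, then
\[
(\ell-5)h(x)\le\|\Sigma\|+2d(L)+O_{\ell,D}(h(F)+1).
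\]
\end{lemma}
\begin{proof}
Let $y^2=F(x)$. Since $2d(L(y))\le2d(L)+\|\Sigma\|+\log4$, it suffices to show that
\begin{equation}\label{ih}
\tfrac{\ell-5}{2}\,h(x)\le d(L(y))+O(h(F)+1).
\end{equation}
By noetherian induction, it is enough to prove \eqref{ih} for $F$ in some dense open subset of any given irreducible variety $Y$ of monic separable polynomials of degree $\ell$.

Let $\overline Y\subset\PP^\ell$ be the closure of $Y$. Take a smooth projective model $X$ of the total space of the curves $y^2=F(x)$, on which $\pi:X\to\overline Y$ and $x:X\to\PP^1$ are morphisms. Put $A_1=x^*\mathcal O(1)$ and $A_2=\pi^*\mathcal O(1)$, so that $A_1+A_2$ is big. The form $\dd x/y$ on the generic fibre shows that $K_X\sim\frac{\ell-4}{2}A_1+E$, where the support of $E$ does not dominate $Y$. For large $e$, the class $E+eA_2$ contains an effective divisor that does not dominate $Y$. So, after shrinking $Y$, we have $h_{K_X}\ge\frac{\ell-4}{2}h(x)-O(h(F)+1)$. Conjecture \ref{vojta} with $\epsilon=1/2$ now gives \eqref{ih} outside a proper closed set $Z$. On $Z$, the coordinate $x$ satisfies a nonzero polynomial equation whose coefficients are regular functions on $Y$. Where the leading coefficient does not vanish, this gives $h(x)=O(h(F)+1)$, and \eqref{ih} holds again.
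\end{proof}

In Lemmas \ref{odd}--\ref{glue}, the triple $(K,c,\beta)$ is $D$-admissible. We assume either Conjecture \ref{vojta}, or else that $K=\Q$, that $c,\beta\in\Z$, and that Conjecture \ref{hall} holds. A prime of $K$ is \emph{good} if it does not divide $2$ and both $c$ and $\beta$ are integral at it. The other primes have total weight at most $B$. Let $\Omega_n$ be the set of good primes at which $c_n-\beta$ has odd valuation, and put $\ell=2D+6$.

\begin{lemma}\label{odd}
For every $n\ge1$ and every set $J$ of $\ell$ positive integers,
\begin{align}
2^nH&\ll\|\Omega_n\|+B,\label{high}\\
B&\ll\sum_{j\in J}\|\Omega_j\|+2^{\max J}H.\label{low}
\end{align}
\end{lemma}
\begin{proof}
In \eqref{high} we may suppose $n\ge4$. Assume Conjecture \ref{vojta}. Lemma \ref{uniform} with $F=f^3-\beta$ and $x=c_{n-3}$ gives $3h(c_{n-3})\le\|\Omega_n\|+O(B)$, and \eqref{high} follows from \eqref{h3}. Next take $F(X)=\prod_{j\in J}(X-c_j)$ and $x=\beta$. At a pole of $\beta$ that is not a pole of $c$, the valuation of $F(\beta)$ is even. Hence
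\[
(2D+1)h(\beta)\le\sum_{j\in J}\|\Omega_j\|+2DB+O(2^{\max J}H),
\]
which gives \eqref{low}.

Now assume Conjecture \ref{hall}. If $F$ is a separable integer cubic and $F(x)=ey^2\ne0$ with $e$ square-free, then $(ey)^2=eF(x)$, so $h(x)\ll\log|e|+h(F)+1$. For \eqref{high}, we follow \cite{Hindes} and take $F(X)=(X-c)(f(X)-\beta)$ and $x=c_{n-1}$, so that $F(x)=c_{n-2}^2(c_n-\beta)$. For \eqref{low}, take $x=\beta$ and let $F$ be the product of three of the factors $X-c_j$.
\end{proof}

Primes shared between terms are handled by a variant of an argument in \cite{GNT,Hindes}.

\begin{lemma}\label{cover}
Let $I\subset\{1,\dots,n+6\}\setminus\{n\}$. Let $\Omega$ be a set of good primes, each dividing both $c_n-\beta$ and some $c_j-\beta$ with $j\in I$. If $2^nH\le C(\|\Omega\|+B)$, then $2^nH\ll_C(|I|+1)B$.
\end{lemma}
\begin{proof}
Fix $t\ge6$ with $2^t\ge4C$. Since $h(c_j-\beta)\le2^jH+B$, the indices $j\le n-t$ account for weight at most $2^{n-t+1}H+|I|B$. A prime coming from any other $j$ divides $f^i(\beta)-\beta$, where $i=|n-j|\le t$. This number is nonzero and has height at most $2^{i+1}B$. So $\|\Omega\|\le2^{n-t+1}H+(|I|+2^{t+2})B$, and the lemma follows.
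\end{proof}

The next two lemmas use no conjecture. The first is an interpolation argument in the spirit of list decoding \cite{Sudan}.

\begin{lemma}\label{interp}
There is a $C_0=C_0(D)$ with the following property. Let $k,a,b,i$ be positive integers with $a\le2^k$, and let $J$ be a set of $M=ab$ positive integers with $2^{\min J}\ge C_02^kM^2$. Let $\Sigma_i$ be the set of good primes modulo which $(c_i,\beta)\equiv(c_j,c_{j+k})$ for some $j\in J$. Then
\[
\|\Sigma_i\|\le a2^iH+bB+4M^22^{k+\max J}H .
\]
\end{lemma}
\begin{proof}
Let $\Delta_0$ be the determinant of the $M$ monomials $X^pY^q$, with $0\le p<a$ and $0\le q<b$, evaluated at the $M$ points $(c_j,c_{j+k})$. We first show that $\Delta_0\ne0$. Note that the exponents $p+2^kq$ are distinct.

Suppose that $|c|>1$ at some finite place. Then $|c_j^pc_{j+k}^q|=|c_j|^{p+2^kq}$, and $|c_j|$ increases strictly with $j$. The term of $\Delta_0$ that matches indices and exponents in increasing order is strictly larger than every other term, so $\Delta_0\neq0$.

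Otherwise $c$ is an algebraic integer. If $C_0$ is large, \eqref{h3} gives a complex embedding in which $R=|c_{\min J}|$ satisfies $\log R\ge(D+4)2^kM^2H$. In particular $R\ge\max(4,|c|)$, so $|z|^2/2\le|f(z)|\le2|z|^2$ for $|z|\ge R$. Thus $|c_{j+1}|\ge(R/2)|c_j|$ for $j\ge\min J$, and $|c_j^pc_{j+k}^q|$ is within a factor $2^{2^kb}$ of $|c_j|^{p+2^kq}$. The same term as before now exceeds every other by a factor at least $(R/2)4^{-2^kM^2}>M!$. Again $\Delta_0\ne0$.

It follows that for each $0\le p<a$ there is a unique polynomial
\[
P_p(X,Y)=\sum_{p'<a}m_{pp'}(Y)X^{p'}
\]
that vanishes at the $M$ points and equals $X^pY^b$ plus a linear combination of the $M$ monomials. The polynomial $\det(m_{pp'}(Y))$ is monic of degree $M$. It vanishes at each $c_{j+k}$, because there the matrix kills $(1,c_j,\dots,c_j^{a-1})$. So it equals $\prod_{j\in J}(Y-c_{j+k})$, which is nonzero at $\beta$. Therefore $P_p(c_i,\beta)\ne0$ for some $p$.

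Up to sign, $\Delta=\Delta_0P_p(c_i,\beta)$ is the determinant obtained from $\Delta_0$ by adjoining the monomial $X^pY^b$ and the point $(c_i,\beta)$. Modulo a prime of $\Sigma_i$, two of its rows agree. Since $\Delta\ne0$, estimating row by row gives
\[
\|\Sigma_i\|\le h(\Delta)\le a\,h(c_i)+b\,h(\beta)+M(a+b)2^{k+\max J}H+\log(M+1)! .
\]
Both $M(a+b)$ and $\log(M+1)!$ are at most $2M^2$.
\end{proof}

\begin{lemma}\label{smalldisc}
Let $L=K(\alpha)$ have degree $2^k$ over $K$. Let $P_1,\dots,P_r\in K[x]$ be nonconstant, with separable product of degree less than $2^{k-r}$. If every $P_i(\alpha)$ is a square in $L$, then
\[
d(L)-d(K)\le2^{k-r+1}h(\alpha)+2\sum_{i=1}^rh(P_i(\alpha))+k .
\]
\end{lemma}
\begin{proof}
Write $P_i(\alpha)=u_i^2$, and put $u^e=\prod_iu_i^{e_i}$ for $e\in\{0,1\}^r$. We claim that the elements $\alpha^ju^e$ with $0\le j\le2^{k-r-1}$ are linearly independent over $K$. Suppose that $\sum_eA_e(\alpha)u^e=0$, where the $A_e\in K[x]$ have degree at most $2^{k-r-1}$ and are not all zero. The field $K(x)(\sqrt{P_1},\dots,\sqrt{P_r})$ has degree $2^r$ over $K(x)$, so the norm of $\sum_eA_e\prod_i\sqrt{P_i}^{\,e_i}$ is a nonzero polynomial. It vanishes at $\alpha$, and its degree is at most $2^r(2^{k-r-1}+\frac12\sum_i\deg P_i)<2^k$. This is impossible.

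These elements therefore span a subspace $V$ with $\dim_KV>\frac12[L:K]$. For a nonzero $K$-linear form $\psi$ on $L$, the pairing $\psi(xy)$ is nondegenerate, so it cannot vanish on $V\times V$. Hence the pairwise products of our elements span $L$. The tuple of these products has projective height at most $2^{k-r}h(\alpha)+2\sum_ih(u_i)$, and Lemma \ref{silverman} finishes the proof.
\end{proof}

\begin{lemma}\label{full}
There is a $k_0=k_0(D)$ such that if $f^{k_0}-\beta$ is irreducible over $K$, then every vertex in $V_{k_0}$ is full.
\end{lemma}
\begin{proof}
Let $r$ be a large integer, to be fixed in terms of $D$, and put $k=6r$. The implied constants below do not depend on $r$. Suppose that $f^k-\beta$ is irreducible and that \eqref{relation} holds for some $\alpha\in V_k$ and some $S$. Put $L=K(\alpha)$, $s=|S|$ and $n=k+\max S$. We shall bound $\max S$.

Taking norms in \eqref{relation}, we find that
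\begin{equation}\label{norms}
\prod_{j\in S}\big(c_{j+i}-f^i(\alpha)\big)\ \text{ is a square in }K(f^i(\alpha))\qquad(1\le i\le k).
\end{equation}
For $i=k$, this shows that each prime in $\Omega_n$ divides $c_{j+k}-\beta$ for some $j\in S$ other than $\max S$. By \eqref{high} and Lemma \ref{cover},
\begin{equation}\label{top}
2^nH\ll sB .
\end{equation}

\emph{Long relations}: Suppose that $s\ge4^r$. Among the $j\in S$ with
\[
C_02^ks^2\le2^j\le2^{-k}s^{-2}\nu,
\]
choose a largest subset $J$ whose size $M$ is divisible by $a=2^r$, and write $M=ab$. By \eqref{top},
\[
|S\setminus J|\ll2^r+k+\log s\ll2^{-r}s .
\]
Hence $M\ge s/2$ for large $r$. Applying \eqref{low} to disjoint $\ell$-element subsets of $J+k$, we get $\sum_{j\in J}\|\Omega_{j+k}\|\gg sB$. From each $\Omega_{j+k}$, remove the primes that divide $c_{j+k}-c_{j'+k}$ for some other $j'\in J$. Each of these differences is nonzero of height at most $2B/s^2$, so the total weight removed is at most $2B$. The remaining sets are disjoint, and for large $r$ their union $\Sigma$ satisfies $\|\Sigma\|\gg sB$.

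Let $\p\in\Sigma$ come from $\Omega_{j+k}$. Since $N_{L/K}(c_j-\alpha)=c_{j+k}-\beta$, the number $c_j-\alpha$ has odd valuation at some prime $\fP$ of $L$ above $\p$. By \eqref{relation}, $\fP$ also divides $c_i-\alpha$ for another $i\in S$. Then $c_i\equiv c_j$ and $c_{i+k}\equiv c_{j+k}\equiv\beta$ modulo $\p$. As $\p$ was not removed, $i\notin J$. Thus, in the notation of Lemma \ref{interp},
\[
\Sigma\subset\bigcup_{i\in S\setminus J}\Sigma_i .
\]
The primes in $\Sigma_i$ divide $c_{i+k}-\beta$. So the indices with $i+k\le n-r$ contribute weight at most $2^{n-r+1}H+|S\setminus J|B\ll2^{-r}sB$. There are at most $r$ other indices, and for each of them Lemma \ref{interp} and \eqref{top} give
\[
\|\Sigma_i\|\le2^{r+n-k}H+2^{-r}sB+4B\ll2^{-r}sB .
\]
Altogether $sB\ll r2^{-r}sB$, which is false for large $r$.

\emph{Short relations}: We now know that $s<4^r$. For $1\le i\le r$, put
\[
P_i(x)=\prod_{j\in S}\big(c_{j+i}+f^i(x)\big).
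\]
The field $K(f^i(\alpha))$ has a $K$-automorphism sending $f^i(\alpha)$ to $-f^i(\alpha)$. By \eqref{norms}, each $P_i(\alpha)$ is therefore a square in $L$.

The product of the $P_i$ is separable, because $c_0,c_1,\dots$ are distinct. Indeed, if $c_l=-c_{l'}$ with $l,l'\ge1$, then $c_{l+1}=c_{l'+1}$, so $l=l'$ and $c_l=0=c_0$, which is impossible. A repeated root of $c_{j+i}+f^i(x)$ would give such an equality, since the critical values of $f^i$ are $c_1,\dots,c_i$. A common root of $c_{j+i}+f^i(x)$ and $c_{j'+i'}+f^{i'}(x)$ with $i<i'$ would give $c_{j+i'}=-c_{j'+i'}$. Distinct factors with the same $i$ differ by a nonzero constant.

The degree of this product is less than $s2^{r+1}\le2^{k-r}$. Also, by \eqref{descend} and \eqref{top},
\[
\sum_{i=1}^rh(P_i(\alpha))\ll\sum_{i=1}^rs\big(2^{n-k+i}H+2^{i-k}B\big)\ll s^22^{r-k}B\le2^{-r}B .
\]
Lemma \ref{smalldisc} now gives
\begin{equation}\label{upper}
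d(L)-d(K)\ll2^{-r}B+2^kH .
\end{equation}

For a lower bound, put $\alpha_j=f^{k-j}(\alpha)$. The norm of $c-\alpha_{j-1}=-\alpha_j^2$ from $K(\alpha_{j-1})$ to $K$ is $c_j-\beta$. So every prime in $\Omega_j$ ramifies in $K(\alpha_j)$, and $\|\Omega_j\|\le2^j(d(L)-d(K))$ for $j\le k$. We may suppose $k\ge\ell$. Then \eqref{low} with $J=\{1,\dots,\ell\}$ and \eqref{upper} give $B\ll2^{-r}B+2^kH$.

Fix $r$ large enough for all of the above. Then $B\ll2^kH$, and \eqref{top} gives $2^{\max S}\ll s<4^r$. Thus $\max S\le k_1$ for some $k_1=k_1(D)$.

Finally, put $k_0=k+k_1$ and suppose that $f^{k_0}-\beta$ is irreducible. If a vertex in $V_{k_0}$ were not full, it would satisfy \eqref{relation} for some $S$. Taking the norm to level $k$ would give a relation with index set $S+k_1$, whose maximum exceeds $k_1$. This is a contradiction.
\end{proof}

It remains to pass from the subtrees to the whole tree. Let
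\[
U_n=\prod_{\xi\in V_n}\Aut(T_\xi)'
\]
be the derived subgroup of the pointwise stabilizer of $V_n$. It is normal in $W$. It contains the $(n+1)$-st derived subgroup of $W$, since the $n$-th acts trivially on $V_n$.

We use a standard fact from the theory of branch groups (cf.\ \cite{Grigorchuk}): a closed normal subgroup of $W$ that acts nontrivially on $V_n$ contains $U_n$. Indeed, if its element $g$ moves $\xi\in V_n$, and $x,y\in\Aut(T_\xi)$, then $gx^{-1}g^{-1}$ commutes with $x$ and $y$. So the subgroup contains $[xgx^{-1}g^{-1},y]=[x,y]$, and $W$ is transitive on $V_n$.

Now $W'\subset W\times W$ contains all pairs $(g,g^{-1})$. So it acts nontrivially on $V_2$ and projects onto the first factor. Hence $W''$ projects onto $W'$ and acts nontrivially on $V_3$. It follows that $W''\supset U_3$, and therefore
\begin{equation}\label{derived}
U_n'\supset U_{n+3}\qquad\text{for all }n .
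\end{equation}

\begin{lemma}\label{glue}
Suppose that every vertex in $V_k$ is full. If only Conjecture \ref{hall} is assumed, suppose also that $f^k-\beta$ is irreducible. Put $\lambda=2+\log\nu$. There is an $m=m(D,k)$ such that $G\supset U_m$, such that $[W:G]\le\lambda^m$, and such that $G$ is the full preimage of $G_n$ for all $n\ge\log_2(\lambda\nu)+m$.
\end{lemma}
\begin{proof}
Here implied constants may depend on $k$. For $\alpha\in V_k$ and $n>k$, let $\Omega_n(\alpha)$ be the set of good primes of $K$ lying below a prime of $K(\alpha)$ at which $c_{n-k}-\alpha$ has odd valuation. These primes divide $c_n-\beta$. For each $\alpha$, the sets $\Omega_n(\alpha)$ satisfy \eqref{high} and \eqref{low}, with $\ell$ replaced by some $\ell'\ll1$. If $f^k-\beta$ is irreducible, this is because $\Omega_n\subset\Omega_n(\alpha)$. Under Conjecture \ref{vojta}, it follows from \eqref{descend} and Lemma \ref{odd} for $(K(\alpha),c,\alpha)$, since passing to the primes below does not decrease the weight.

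Call $n>k$ \emph{$\alpha$-irregular} if every prime in $\Omega_n(\alpha)$ divides $c_j-\beta$ for some $1\le j\le n+6$ with $j\ne n$. Call $n$ \emph{regular} if it is not $\alpha$-irregular for any $\alpha\in V_k$. Let $n$ be $\alpha$-irregular. Lemma \ref{cover} gives $2^n\ll n\nu$, so $n\ll\lambda$ and $2^n\ll\lambda\nu$. Moreover, each prime in $\Omega_n(\alpha)$ divides one of the nonzero numbers $c_n-c_j$, so $\|\Omega_n(\alpha)\|\ll n2^nH$. If there are at least $\ell'-1$ smaller $\alpha$-irregular levels, \eqref{low} then gives $\nu\ll n2^n\ll\lambda2^n$. Consequently:
\begin{enumerate}
\item[(a)] every level beyond $\log_2(\lambda\nu)+O(1)$ is regular;
\item[(b)] at most $2\log_2\lambda+O(1)$ levels are not regular;
\item[(c)] some level $n\ll1$ is regular.
\end{enumerate}
For (c), note that if none of the first $2^k\ell'$ levels beyond $k$ is regular, then $\ell'$ of them are $\alpha$-irregular for the same $\alpha$. In that case $\nu\ll1$, and (a) applies.

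Let $n$ be regular and let $\alpha\in V_k$. Choose $\p\in\Omega_n(\alpha)$ dividing no other $c_j-\beta$ with $j\le n+6$. Let $\fP$ be a prime of $\overline K$ above a prime of $K(\alpha)$ as in the definition of $\Omega_n(\alpha)$. By \eqref{disc}, the elements of $V_{n-1}$ are distinct modulo $\fP$, and $\p$ is unramified in $K(V_{n-1})$. We have
\[
c_{n-k}-\alpha=\prod_{\xi\in V_{n-1}\cap T_\alpha}(c-\xi).
\]
So exactly one $\xi\in V_{n-1}$ is congruent to $c$. It lies in $T_\alpha$, and $\xi-c$ has odd valuation in $K(V_{n-1})$. Hence some element $\tau$ of the inertia group at $\fP$ acts on $V_n$ as the transposition of $\pm\sqrt{\xi-c}$. For $\alpha'\ne\alpha$ in $V_k$, the numbers $c_j-\alpha'$ with $1\le j\le n+6-k$ are units at $\fP$. This follows from the choice of $\p$ when $j\neq n-k$, and from $\alpha'\not\equiv\alpha$ when $j=n-k$. By \eqref{disc}, $\tau$ fixes every vertex of level at most $n+6$ outside $T_\alpha$.

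Let $\Gamma\le G$ be the subgroup fixing $\alpha$ and all these vertices. It contains $\tau$ and is normal in the stabilizer of $\alpha$. Since $\alpha$ is full, the restriction of $\Gamma$ to $T_\alpha$ is normal in $\Aut(T_\alpha)$, so it contains $U_n\cap\Aut(T_\alpha)$. By \eqref{derived}, the restriction of $\Gamma'$ contains $U_{n+3}\cap\Aut(T_\alpha)$. Outside $T_\alpha$, each element of $\Gamma'$ acts as an element of $U_{n+6}$. Letting $\alpha$ vary, we get $U_{n+3}\subset GU_{n+6}$, and so
\[
U_{n+3}=(G\cap U_{n+3})\,U_{n+6}=(G\cap U_{n+3})\,U_{n+3}' .
\]
A closed subgroup of a pro-$2$ group that surjects onto the abelianization is the whole group. Thus $G\supset U_{n+3}$. By (c), we have $G\supset U_{m_1}$ for some $m_1\ll1$.

For $n\geq1$, let $i_n$ be the index of $\ker(G_n\to G_{n-1})$ in $\ker(\Aut(T_n)\to\Aut(T_{n-1}))$, so that $[W:G]=\prod_ni_n$. The second kernel is generated by the $2^{n-1}$ transpositions of siblings. If $n$ is regular, all of these are $G$-conjugate to transpositions $\tau$ as above, because the vertices in $V_k$ are full. So $i_n=1$. For every $n$ we have $i_n\le2^{2^{m_1}}$. This is clear for $n\le m_1+1$, and for larger $n$ the group $U_{m_1}$ supplies the product of any two transpositions of siblings descending from the same vertex of $V_{m_1}$. The remaining assertions now follow from (a) and (b).
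\end{proof}

We can now finish the proof of Theorem \ref{main}. Since $\phi$ is irreducible, $\beta$ has no preimage in $K$, so it is neither periodic nor postcritical. Let $K_1=\Q(c,\beta)\subset K$. By \eqref{dgen}, the triple $(K_1,c,\beta)$ is $2D$-admissible. If $m\ge k_0(2D)$, Lemmas \ref{full} and \ref{glue} show that the Galois image over $K_1$ contains $U_{m_2}$ and has index at most $\lambda^{m_2}$, where $m_2\ll1$.

The image over $K$ has index at most $D$ in the image over $K_1$. A subgroup of index $2^e$ in a pro-$2$ group contains the $e$-th derived subgroup. By \eqref{derived}, we get $G_\infty(\phi)\supset U_{m_3}$ with $m_3\ll1$, and the index of $G_\infty(\phi)$ in $W$ is at most $D\lambda^{m_2}$. At each level, $U_{m_3}$ is transitive on the descendants of any vertex of $V_{m_3+1}$. Hence $\phi$ is stable as soon as $\phi^{m_3+1}$ is irreducible. This proves (1) and (2) for large $m$.

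For (3), note that $(K,c,\beta)$ is $D_K$-admissible for some $D_K$ depending only on $K$. As $\phi$ is stable, Lemmas \ref{full} and \ref{glue} apply over $K$ itself.
\end{proof}

\stepcounter{pf}
\begin{proof}[Proof \,(Theorem \ref{unstable})]
For $\alpha\in f^{-n}(\beta)$, put $\alpha_l=f^{n-l}(\alpha)$ for $0\le l\le n$. We say that step $l$ \emph{splits} if $\alpha_l\in K(\alpha_{l-1})$. Let $\sigma(\alpha)$ be the number of split steps, so that $[K(\alpha):K]=2^{n-\sigma(\alpha)}$.

\begin{lemma}\label{fewsplits}
For all $D$ and $q$ there is an $N(D,q)$ such that, for any $D$-admissible triple, every vertex $\alpha$ of level at least $N(D,q)$ with $\sigma(\alpha)\le q$ is full.
\end{lemma}
\begin{proof}
Put $n_0=0$, $n_{i+1}=n_i+k_0(2^{n_i+2}D)$ and $N(D,q)=n_{q+1}$. For some $i\le q$, no step in $(n_i,n_{i+1}]$ splits. Lemma \ref{full} for $(K(\alpha_{n_i}),c,\alpha_{n_i})$ shows that $\alpha_{n_{i+1}}$ is full, and hence so is $\alpha$.
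\end{proof}

Call an irreducible curve in the $(c,\beta)$-plane over $\overline\Q$ \emph{nondegenerate} if $c$ is nonconstant on it and $\beta$ is neither periodic nor postcritical at its generic point.

\begin{lemma}\label{nondense}
Let $Y$ be $\A^2$ or a nondegenerate curve, and fix $D$ and $\nu_0$. There is a $q$ such that, for every $n$, the following points are not Zariski dense in $Y$: those $(c,\beta)$ for which $K=\Q(c,\beta)$ has degree at most $D$, $\nu\le\nu_0$, and $\sigma(\alpha)>q$ for some $\alpha\in f^{-n}(\beta)$.
\end{lemma}
\begin{proof}
By Northcott's theorem we may suppose that $h(c)$ is large in terms of $n$. In particular $B\le2\nu_0h(c)$. In this proof, $O_n(1)$ may also depend on $Y$ and $D$. The idea is that every step contributes to the canonical divisor, while split steps contribute nothing to the discriminant.

\emph{The plane}: Regard $\beta$ and the $\alpha_l$ as functions of $(c,\alpha_n)\in\A^2$. Let $X$ be a smooth projective compactification of this plane on which $c,\beta,\alpha_1,\dots,\alpha_n$ are morphisms to $\PP^1$. Let $R$ be the ramification divisor of $\pi=(c,\beta):X\to\PP^1\times\PP^1$. We claim that $R$ is at least the sum of the divisors of zeros of $\alpha_1,\dots,\alpha_n$.

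Let $E$ be a prime divisor along which some $\alpha_l$ with $l\geq1$ vanishes. If $c$ is regular along $E$, then so are $\beta$ and all the $\alpha_i$, and the claim at $E$ follows from
\[
\dd c\wedge\dd\beta=2^n\alpha_1\cdots\alpha_n\,\dd c\wedge\dd\alpha_n .
\]
If $c$ has a pole of order $e$ along $E$, then $\alpha_{l-i}$ has a pole of order $2^{i-1}e$ for $1\le i\le l$. In particular, $\ord_E\beta$ determines $l$, so no other $\alpha_i$ vanishes along $E$. The claim at $E$ then follows from
\[
\dd(1/c)\wedge\dd(1/\beta)=-2^l\,\frac{\alpha_1\cdots\alpha_{l-1}}{\beta^2}\;\alpha_l\;\dd(1/c)\wedge\dd\alpha_l,
\]
since the fraction has order $2^le-(2^{l-1}-1)e>0$.

Now $K_X\sim\pi^*\mathcal O(-2,-2)+R$. Conjecture \ref{vojta} with $A=\pi^*\mathcal O(1,1)$ and $\epsilon=1$ shows that
\[
\sum_{l=1}^nh(\alpha_l)\le d(K(\alpha))+3B+O_n(1)
\]
outside a proper closed subset, which we take to contain the zeros of the $\alpha_l$.

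On the other hand, we can bound $d(K(\alpha))-d(K)$ by means of differents. Above the good primes, the different of $K(\alpha_l)/K(\alpha_{l-1})$ divides $2\alpha_l$, and it is trivial if step $l$ splits. The other odd primes are at most tamely ramified and contribute at most $B$. The primes above $2$ contribute $O_n(1)$. So
\[
d(K(\alpha))\le d(K)+B+\sum_{l\text{ not split}}h(\alpha_l)+O_n(1).
\]
With \eqref{dgen}, this gives $\sum_{l\text{ split}}h(\alpha_l)\le(2D+4)B+O_n(1)$. By \eqref{h2}, we have $2h(\alpha_l)\ge h(c)-\log4-2^{1-l}B\ge h(c)/2$ once $2^l\ge16\nu_0$. Hence the number of split steps is bounded independently of $n$.

\emph{Curves}: Since $c$ is nonconstant and $\beta$ is not periodic, the number of irreducible factors of $f^l-\beta$ over $\overline\Q(Y)$ is bounded, by \cite[Theorem 1.3]{BDGHT}. So it is constant for $l\ge l_0$, say. We replace $Y$ by each component of its preimage under $(c,z)\mapsto(c,f^{l_0}(z))$, and $(D,\nu_0)$ by $(2^{l_0}D,2\nu_0)$. This changes $\sigma$ by at most $l_0$. We may thus assume that every curve $\{(c,z):(c,f^l(z))\in Y\}$ is irreducible. Let $X_l$ be its smooth projective model, and let $R_l$ be the ramification divisor of the double cover $X_l\to X_{l-1}$.

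Let $o_l$ be the number of points of $X_0$ at which $c_l-\beta$ has odd order. Since $c_l-\beta$ is the norm of $c-\alpha_{l-1}=-\alpha_l^2$, we have $\deg R_l\ge o_l$. We show that $2^l\ll_Yo_l+1$ for $l\geq3$, using Siegel's identity as in \cite{Mason}. Adjoin to $\overline\Q(Y)$ the four distinct roots $a_i$ of $f^2-\beta$. Fix a finite set of places outside which $c$ and the $a_i$ are regular and the $a_i-a_j$ are units. Then adjoin $u_i=\sqrt{c_{l-2}-a_i}$ for $i=1,2,3$. As $c_l-\beta=\prod_{i=1}^4(c_{l-2}-a_i)$, the resulting field has genus $O_Y(o_l+1)$. The functions $u_i\pm u_j$ with $i\ne j$ are units away from the fixed places. So $w_\pm=(u_1\pm u_2)/(u_1-u_3)$ take the values $0,1,\infty$ at only $O_Y(1)$ points, and by Riemann-Hurwitz they have degree $O_Y(o_l+1)$. The identities
\[
(u_1-u_3)^2=\frac{a_2-a_1}{w_+w_-},\qquad u_1+u_3=\frac{a_3-a_1}{u_1-u_3},\qquad c_{l-2}=u_1^2+a_1
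\]
give the same bound for $\deg c_{l-2}=2^{l-3}\deg c$, as required.

Let $Q_l\in X_l$ be the point given by $(c,\alpha_l)$. On a curve, heights are asymptotically proportional to degrees, and $c$ has degree $2^l\deg_{X_0}c$ on $X_l$. So there are $\eta>0$ and $l_1$, depending only on $Y$, such that $h_{R_l}(Q_l)\ge\eta\,h(c)$ for $l_1\le l\le n$. For the other $l$ we have $h_{R_l}(Q_l)\ge-O_n(1)$.

Outside a fixed finite set of primes, the field of $Q_l$ can ramify over that of $Q_{l-1}$ only where $Q_l$ meets $R_l$, and the ramification is tame. This gives the Chevalley-Weil inequality (cf.\ \cite[\S5.1]{Vojta87})
\[
d(K(\alpha_l))-d(K(\alpha_{l-1}))\le h_{R_l}(Q_l)+O_n(1).
\]
The left side is zero at a split step. Conjecture \ref{vojta} on $X_n$ and Riemann-Hurwitz give
\[
h_{K_{X_0}}(Q_0)+\sum_{l=1}^nh_{R_l}(Q_l)\le d(K(\alpha))+h(c)+O_n(1).
\]
Hence $\sum_{l\text{ split}}h_{R_l}(Q_l)\le C\,h(c)+O_n(1)$, where $C$ depends only on $Y$, $D$ and $\nu_0$. Again the number of split steps is bounded independently of $n$.
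\end{proof}

We return to Theorem \ref{unstable}. Eventual stability is unaffected by finite extensions of the ground field. By the base change argument used for Theorem \ref{main}, we may therefore take $K=\Q(c,\beta)$. The hypotheses make $(K,c,\beta)$ a $2D$-admissible triple. Implied constants may now depend on $\rho$.

We first show that many split steps force $\nu$ to be bounded. Let $n\ge\rho+3$, and let $\alpha\in V_n$ satisfy $\sigma(\alpha)>q$. By \eqref{dgen} and \eqref{descend},
\[
d(K(\alpha))\le2^{1-q}DB+2^{n+2}DH .
\]
Let $l\le\rho$ be least with $\alpha_l\notin K$, and choose a $K$-automorphism $\tau$ of $\overline K$ with $\tau\alpha_l=-\alpha_l$. Put $x=\alpha_{l+3}$, $y=\tau\alpha_{l+1}$ and $L=K(x,y)$. Then $L$ has bounded degree, $d(L)\le2d(K(\alpha))$, and
\[
f^3(x)+c=-y^2\neq0 .
\]
The polynomial $f^3+c$ is separable, since $-c_1$ is not postcritical by the argument in Lemma \ref{full}. Lemma \ref{uniform} gives $3h(x)\le2d(L)+O(H)$, and with \eqref{descend} we obtain $B\ll2^{-q}B+2^nH$. Fix $q$ so large that this implies $\nu\ll2^n$, and take $n=\max(\rho+3,N(2D,q))$. By Lemma \ref{fewsplits}, either every vertex in $V_n$ is full, or $\nu\le\nu_0$ for a constant $\nu_0=\nu_0(D,\rho)$.

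Now suppose $\nu\le\nu_0$. By Lemma \ref{fewsplits} and Lemma \ref{nondense} for the plane, all vertices of some fixed level are full, unless $(c,\beta)$ lies on one of finitely many irreducible curves. A curve on which $c$ is constant contains only finitely many of our pairs, by Northcott's theorem. A curve on which $\beta$ is identically periodic or postcritical contains none. To each remaining curve we apply the two lemmas again. We conclude that there is a $k=k(D,\rho)$ such that every vertex in $V_k$ is full, for all but finitely many pairs $(c,\beta)$.

When every vertex in $V_k$ is full, each iterate has at most $2^k$ irreducible factors. This proves (1). Each split step on the path to $\alpha\in V_n$ increases the number of factors, so $f^n-\beta$ has more than $\sigma(\alpha)$ of them. Hence, if one of the finitely many remaining pairs is eventually stable, then $\sigma$ is bounded on its tree, and by Lemma \ref{fewsplits} we can enlarge $k$ to include it. Lemma \ref{glue} now gives (2).
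\end{proof}

Looper \cite[Question 1.3]{Looper} asks whether the index is bounded by a constant over all irreducible non-PCF unicritical polynomials of a given degree over $K$. In degree two, and under Conjecture \ref{vojta}, our results fall short of this in two respects. We do not show that the finite set in Theorem \ref{unstable}(1) is empty, and we do not remove the power of $\log\nu$. The proof of Lemma \ref{glue} locates the second gap. Each level contributes a bounded factor to the index, and only boundedly many levels contribute outside the window
\[
|n-\log_2\nu|\le\log_2(2+\log\nu)+O(1).
\]
Inside this window, we cannot exclude that $c_n-\beta$ is built, up to squares, from prime divisors of an unbounded number of earlier terms.

It remains to deduce Corollary \ref{families}.

\begin{proof}[Proof \,(Corollary)]
The map $t\mapsto(c(t),\beta(t))$ has finite fibres, and the closure of its image is a nondegenerate curve $Y$. Since $c$ is nonconstant, any fixed function on $\mathcal C$ has height $O(H)$ at $t$. So $\nu$ is bounded. The field $K=K_0(t)$ is generated by the values of finitely many fixed functions, so Lemma \ref{silverman} gives $d(K)\le D'B$ for some $D'\ge D$ independent of $t$.

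Only finitely many $t$ of degree at most $D$ give a PCF map, because \eqref{h2} then forces $h(c)\le\log4$. If $f$ is not PCF and $\beta=c_j$, then $2^j\ll\nu$ by \eqref{h3}, so this too happens for only finitely many $t$. We discard all these points.

Let $q$ be given by Lemma \ref{nondense} for $Y$. Put $q'=q+D$ and $k=\max(q'+1,N(D',q'))$. Passing from $\Q(c,\beta)$ to $K$ increases $\sigma$ by at most $\log_2D$. So, after discarding finitely many more $t$, we have $\sigma(\alpha)\le q'$ over $K$ for all $\alpha\in V_k$. In particular $\beta$ is not periodic, since otherwise some $\alpha\in V_k$ would lie in $K$ and have $\sigma(\alpha)=k$. Thus $(K,c,\beta)$ is $D'$-admissible, and every vertex in $V_k$ is full by Lemma \ref{fewsplits}. As $\nu$ is bounded, Lemma \ref{glue} provides $n_\phi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDGHT} A. Bridy, J. R. Doyle, D. Ghioca, L.-C. Hsia and T. J. Tucker, \emph{Finite index theorems for iterated Galois groups of unicritical polynomials}, Trans. Amer. Math. Soc. 374 (2021). Numbering as in arXiv:1810.00990.

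\bibitem{CT} A. Cadoret and A. Tamagawa, \emph{A uniform open image theorem for $\ell$-adic representations, II}, Duke Math. J. 162 (2013).

\bibitem{GNT} C. Gratton, K. Nguyen and T. J. Tucker, \emph{$ABC$ implies primitive prime divisors in arithmetic dynamics}, Bull. Lond. Math. Soc. 45 (2013).

\bibitem{Grigorchuk} R. I. Grigorchuk, \emph{Just infinite branch groups}, in New Horizons in pro-$p$ Groups, Progr. Math. 184, Birkh\"auser, 2000.

\bibitem{Hindes} W. Hindes, \emph{The Vojta conjecture implies Galois rigidity in dynamical families}, arXiv:1412.8206.

\bibitem{Ih} S. Ih, \emph{Height uniformity for algebraic points on curves}, Compositio Math. 134 (2002).

\bibitem{IJOSS} P. Illig, R. Jones, E. Orvis, Y. Segawa and N. Spinale, \emph{Newly reducible polynomial iterates}, arXiv:2008.01222.

\bibitem{Jones} R. Jones, \emph{An iterative construction of irreducible polynomials reducible modulo every prime}, J. Algebra 369 (2012).

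\bibitem{JL} R. Jones and A. Levy, \emph{Eventually stable rational functions}, Int. J. Number Theory 13 (2017).

\bibitem{JKLMTW} J. Juul, H. Krieger, N. Looper, M. Manes, B. Thompson and L. Walton, \emph{Arboreal representations for rational maps with few critical points}, in Research Directions in Number Theory, Springer, 2019.

\bibitem{Looper} N. R. Looper, \emph{The $abc$-Conjecture implies uniform bounds on dynamical Zsigmondy sets}, arXiv:1711.01507.

\bibitem{Mason} R. C. Mason, \emph{Diophantine Equations over Function Fields}, London Math. Soc. Lecture Note Ser. 96, Cambridge Univ. Press, 1984.

\bibitem{Silverman} J. H. Silverman, \emph{Lower bounds for height functions}, Duke Math. J. 51 (1984).

\bibitem{Stoll92} M. Stoll, \emph{Galois groups over $\Q$ of some iterated polynomials}, Arch. Math. 59 (1992).

\bibitem{Stoll26} M. Stoll, \emph{When do all iterates of $x^2+a$ have maximal Galois group?}, arXiv:2611.14014.

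\bibitem{Sudan} M. Sudan, \emph{Decoding of Reed Solomon codes beyond the error-correction bound}, J. Complexity 13 (1997).

\bibitem{Vojta87} P. Vojta, \emph{Diophantine Approximations and Value Distribution Theory}, Lecture Notes in Math. 1239, Springer, 1987.

\bibitem{Vojta98} P. Vojta, \emph{A more general $abc$ conjecture}, Int. Math. Res. Not. 1998, no. 21.

\end{thebibliography}
\end{document}
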